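\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rig}{\mathsf{rig}}
\newcommand{\hit}{\mathsf{hit}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Separators in region intersection graphs via Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{region intersection graph over $G_0$} is the intersection graph of a family of connected vertex sets of the graph $G_0$.

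We give a short proof that if $G_0$ has no $K_h$ minor, then every such graph with $m$ edges has a balanced separator of size $O(h^{3/2}\sqrt m)$. This contains the separator theorem stated by Lee (2016), and hence the $O(\sqrt m)$ bound for string graphs conjectured by Fox and Pach. Lee's argument and its repair by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak (2026) go through multi-commodity flows and metric embeddings. Ours is a single extremal argument in the style of Alon, Seymour, and Thomas, and the only result it quotes is Menger's theorem.

The same proof yields a balanced separator made of $O(h^{3/2}\sqrt n)$ closed neighborhoods, where $n$ is the number of vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G_0=(V_0,E_0)$ be a graph, and let $\{R_v : v\in V\}$ be a finite family of connected subsets of $V_0$, called \emph{regions}. Form a graph $G=(V,E)$ by joining distinct $u,v\in V$ whenever $R_u\cap R_v\neq\emptyset$. Following Lee \cite{Lee16}, we call $G$ a \emph{region intersection graph (rig) over $G_0$} and write $G\in\rig(G_0)$. The main examples are the \emph{string graphs}, the intersection graphs of curves in the plane. These are the rigs over planar graphs.

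Fox and Pach \cite{FP10} conjectured that string graphs with $m$ edges have balanced separators of size $O(\sqrt m)$, and Matou\v{s}ek \cite{Mat14} came within a factor of $\log m$. The main theorem of \cite{Lee16} asserts that if $G_0$ has no $K_h$ minor, then every rig over $G_0$ has a $\frac23$-balanced separator of size $O(h^3\sqrt{\log h}\cdot\sqrt m)$. An error was later found in the construction of padded partitions on which that proof rests (see \cite{BR25} and the account in \cite{DRSW26}). Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW26} recently proved the theorem by replacing that part of the argument. We prove it directly, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $G_0$ has no $K_h$ minor and that $G\in\rig(G_0)$ has $m\geq1$ edges. Then $G$ has a $\frac12$-balanced separator of size at most $3\sqrt2\,h^{3/2}\sqrt m$.
\end{theorem}

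Here $S\subseteq V$ is an \emph{$\varepsilon$-balanced separator} if no component of $G-S$ has more than $\varepsilon|V|$ vertices.\footnote{If $m=0$ and $|V|\geq2$, the empty set is a $\frac12$-balanced separator.} Thus Theorem~\ref{thm:main} implies Lee's statement, including its estimate of the constant. Taking $h=5$ gives separators of size at most $48\sqrt m$ in string graphs.

\paragraph{Comparison with earlier proofs.}
The arguments of \cite{Mat14,Lee16,KL24,DRSW26} share a common plan. In \cite{DRSW26} it has four stages. A theorem of Korhonen and Lokshtanov \cite{KL24} on multi-commodity flows provides, by duality, a vertex-weighted metric on $G$ with large average distance. A structure theorem shows that this metric has either a heavy ball or two large sets that are far apart. From this one obtains an embedding into the line with bounded average distortion. Finally, embeddings are rounded to sparse cuts, and these are accumulated into a balanced separator.

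Our proof needs none of these stages. It consists of two one-paragraph lemmas (Section~\ref{sec:routes}) and one extremal choice (Section~\ref{sec:minors}). The longer method does give more in two directions: the results of \cite{DRSW26} cover all graphs that exclude a fixed induced minor, and a refinement there reduces the dependence on $h$ to $O(h\log h)$.

\subsection{Balanced separators and clique minors}\label{sec:overview}

We follow the scheme by which Alon, Seymour, and Thomas \cite{AST90} proved their separator theorem for $K_h$-minor-free graphs. One maintains the branch sets $B_1,\dots,B_k$ of a clique minor, and for each $B_i$ a small set $X_i$, so that deleting $X_1\cup\dots\cup X_k$ cuts the branch sets off from the large component. A branch set that has lost contact with that component is discarded. After that, either some branch set can be advanced behind a new small cut, or there is a small tree that touches all the branch sets and can be added to them. As $k<h$ throughout, the deleted set remains small while the large component shrinks.

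A rig may contain large cliques, so we keep the sets $B_i$ in $G_0$ and the sets $X_i$ in $G$. To protect a new branch set we delete every region that meets it, and so the cost of a path in $G$ is the sum of its degrees.

The obstacle is that one region can meet many branch sets. A region deleted on behalf of $B_i$ may later be crossed by $B_j$. It can then remain adjacent to the large component although it no longer leads to $B_i$. In that event we can neither release $X_i$ nor attach a new branch set to $B_i$.

Our contribution is an invariant that avoids this. We keep a set $U\subseteq V_0$ surrounded by the branch sets, and we classify paths of $G$ by the branch set through which their regions can \emph{first} leave $U$. Each $X_i$ must block the paths of its own class \emph{without help from the other sets $X_j$}. This condition persists when $U$ shrinks and when other branch sets are discarded. Moreover, Menger's theorem supplies either a small set that satisfies it or a cheap path that really reaches $B_i$.

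Some of the ingredients have been used nearby. Neighborhoods of paths are guarded in the cops-and-robber strategy for string graphs of Gaven\v{c}iak et al.\ \cite{GGJKK16}. Clique minors in $G_0$ are used by Abrishami et al.\ \cite{ABD25} to bound the asymptotic dimension of rigs. Filtser, Karol, Le, and Lehner \cite{FKLL26} construct separators by deleting neighborhoods of short trees, within the related scheme of Plotkin, Rao, and Smith \cite{PRS94}, which loses a factor of $\sqrt{\log n}$.

\subsection{Additional applications}

Changing the cost of a path gives a second separator theorem. Write $N_G[W]$ for the set consisting of $W$ and all its neighbors.

\begin{theorem}\label{thm:stars}
Suppose that $G_0$ has no $K_h$ minor and that $G\in\rig(G_0)$ has $n$ vertices. Then there is a set $W\subseteq V$ with $|W|\leq3h^{3/2}\sqrt n$ such that $N_G[W]$ is a $\frac12$-balanced separator.
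\end{theorem}

Such separators are called \emph{star-based} \cite{BJL25}. For graphs that exclude a fixed induced minor, the bound $O(\sqrt{n\log n})$ is proved in \cite{FKLL26}. The conjectured bound $O(\sqrt n)$ \cite{BJL25,BLPP26} is recorded there as open even for string graphs. Theorem~\ref{thm:stars} establishes it for string graphs, and for all rigs over graphs that exclude a fixed minor. The proof appears in Section~\ref{sec:applications}, along with remarks on weights, treewidth, and algorithms.

\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a rig over $G_0=(V_0,E_0)$ with regions $\{R_v\}$, and $n=|V|$, $m=|E|$. Connected sets are non-empty. We may assume that $G_0$ is finite: mark a vertex in each region and in each non-empty intersection of two regions, shrink each region to a finite connected subset containing its marked vertices, and discard the vertices that lie in no region.

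We identify a path with its vertex set when convenient. For $Q\subseteq V$ and $A\subseteq V_0$, put
\[
R(Q)=\bigcup_{v\in Q}R_v\,,\qquad \hit(A)=\{v\in V: R_v\cap A\neq\emptyset\}\,,
\]
and let $N_0(A)$ be the set of vertices of $V_0\setminus A$ with a neighbor in $A$. For $x\in V_0$, we abbreviate $A\cup\{x\}$, $A\setminus\{x\}$, and $\hit(\{x\})$ to $A+x$, $A-x$, and $\hit(x)$.

Sets $B_1,\dots,B_k\subseteq V_0$ form a \emph{clique model} if they are connected and pairwise disjoint, and every two of them are joined by an edge of $G_0$. If $G_0$ has no $K_h$ minor, then every clique model has $k<h$.

\begin{theorem*}[Menger \cite{Men27}]
Let $A$ and $A'$ be sets of vertices in a finite graph. The least size of a vertex set that meets every path from $A$ to $A'$ equals the largest number of pairwise vertex-disjoint paths from $A$ to $A'$.
\end{theorem*}

\section{Routes and vertex cuts}\label{sec:routes}

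\begin{definition}
Let $U,B\subseteq V_0$ be disjoint. A \emph{$(U,B)$-route from $v_0$} is a path $v_0v_1\cdots v_p$ in $G$, with $p\geq1$, such that
\begin{enumerate}
\item the regions $R_{v_0},\dots,R_{v_{p-1}}$ are contained in $U$, and
\item the set $R_{v_p}\cap(U\cup B)$ contains a path of $G_0$ from $R_{v_{p-1}}$ to $B$.
\end{enumerate}
\end{definition}

The last vertex of a route lies in $\hit(B)$, so its region is not contained in $U$. Shrinking $U$ creates no new routes:
\begin{equation}\label{eq:shrink}
\text{if $U'\subseteq U$, then every $(U',B)$-route is a $(U,B)$-route.}
\end{equation}

\subsection{Short routes and small cuts}

For weights $\omega:V\to[0,\infty)$ and $Q\subseteq V$, write $\omega(Q)=\sum_{v\in Q}\omega(v)$. The next lemma takes the place of the tree-or-cut lemma of \cite{AST90}.

\begin{lemma}\label{lem:cut}
Let $U,B\subseteq V_0$ be disjoint, let $\omega:V\to[0,\infty)$, and let $\ell>0$. There is a set $Z\subseteq V$ with $|Z|\leq\omega(V)/\ell$ such that for every $v\in V$, either some $(U,B)$-route $Q$ from $v$ has $\omega(Q)\leq\ell$, or $Z$ meets every $(U,B)$-route from $v$.
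\end{lemma}

\begin{proof}
All routes start in $I=\{v\in V:R_v\subseteq U\}$. Let $D$ be the set of vertices of $I$ from which there is no route of weight at most $\ell$. Let $G'$ be the spanning subgraph of $G$ formed by the edges inside $I$ and the routes that consist of a single edge. Every route from a vertex of $D$ is a path in $G'$ from $D$ to $V\setminus I$. Conversely, any path in $G'$ from $D$ to $V\setminus I$, stopped at its first vertex outside $I$, is a route from a vertex of $D$, and so has weight greater than $\ell$. Hence at most $\omega(V)/\ell$ such paths can be pairwise disjoint. By Menger's theorem, some set $Z$ of at most $\omega(V)/\ell$ vertices meets them all.
\end{proof}

\subsection{Trapped vertices}

Consider a set $U\subseteq V_0$ and pairs $(B_1,X_1),\dots,(B_k,X_k)$ with $B_i\subseteq V_0\setminus U$ and $X_i\subseteq V$. Say that $v\in V$ is \emph{trapped} if $R_v\subseteq U$ and, for each $i$, the set $X_i$ meets every $(U,B_i)$-route from $v$.

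\begin{lemma}\label{lem:trap}
Suppose that $N_0(U)\subseteq B_1\cup\dots\cup B_k$, and let $X=X_1\cup\dots\cup X_k$. If one vertex of a component of $G-X$ is trapped, then all of its vertices are trapped.
\end{lemma}

\begin{proof}
Let $vw$ be an edge of $G-X$ with $v$ trapped. It suffices to show that $w$ is trapped. If $R_w\not\subseteq U$, follow a path in $R_w$ from a vertex of $R_v\cap R_w$ until it first leaves $U$. It does so at a vertex of some $B_i$, and then $vw$ is a $(U,B_i)$-route from $v$ that avoids $X_i$, a contradiction. Hence $R_w\subseteq U$. Now suppose that a $(U,B_i)$-route $Q$ from $w$ avoids $X_i$. If $v\notin Q$, prepend $v$ to $Q$. Otherwise take the part of $Q$ from $v$ onward, noting that $v$ is not the last vertex because $R_v\subseteq U$. In both cases we again obtain a $(U,B_i)$-route from $v$ that avoids $X_i$.
\end{proof}

\section{Clique models and separators}\label{sec:minors}

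We now prove Theorem~\ref{thm:main}. Note that $h\geq2$, as $V_0\neq\emptyset$. Set
\[
\omega(v)=\deg_G(v)\,,\qquad \ell=\sqrt{2m/h}\,,\qquad r=\sqrt{2hm}\,,
\]
so that $r=h\ell=\omega(V)/\ell$. Call a route $Q$ \emph{short} if $\omega(Q)\leq\ell$, and call a set $X\subseteq V$ \emph{small} if $|X|\leq r$.

\begin{fact}\label{fact:small}
The following sets are small:
\begin{enumerate}
\item[\textup{(a)}] every set of at most $\omega(V)/\ell$ vertices of $G$;
\item[\textup{(b)}] $\hit(x)$, for every $x\in V_0$;
\item[\textup{(c)}] $\hit(T)$, whenever $T\subseteq R(Q_1)\cup\dots\cup R(Q_k)$ for short routes $Q_1,\dots,Q_k$ with $k\leq h$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) is immediate. The set $\hit(x)$ is a clique of $G$, so it has at most $2\sqrt m\leq r$ vertices. In (c), each $Q_i$ has at least one edge, so every vertex of $\hit(T)$ has a neighbor on some $Q_i$. Therefore $|\hit(T)|\leq\sum_i\omega(Q_i)\leq h\ell=r$.
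\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $3hr=3\sqrt2\,h^{3/2}\sqrt m$, it is enough to show that some union of at most $3h$ small sets is a $\frac12$-balanced separator. Suppose not. Then for every such union $Y$, the graph $G-Y$ has a unique component with more than $n/2$ vertices. Denote its vertex set by $C(Y)$. For any two such unions,
\begin{equation}\label{eq:haven}
Y\subseteq Y'\implies C(Y')\subseteq C(Y)\,.
\end{equation}

A \emph{position} consists of a set $U\subseteq V_0$ and pairs $(B_1,X_1),\dots,(B_k,X_k)$, where $k\geq0$, with the following properties.
\begin{enumerate}
\item[(P1)] $B_1,\dots,B_k$ form a clique model, and $N_0(U)\subseteq B_1\cup\dots\cup B_k\subseteq V_0\setminus U$.
\item[(P2)] Each $X_i$ is a small subset of $V$.
\item[(P3)] Some vertex of $C(X_1\cup\dots\cup X_k)$ is trapped.
\end{enumerate}
Property (P1) forces $k<h$, so the component in (P3) is defined. Taking $U=V_0$ and $k=0$ gives a position. Choose a position with $|U|$ minimum and, subject to that, with $k$ minimum. Let $X=X_1\cup\dots\cup X_k$. By Lemma~\ref{lem:trap}, every vertex of $C(X)$ is trapped.

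\medskip\noindent
\textbf{Step 1: Each $B_i$ has a neighbor $x_i\in U$.}
If $B_i$ has none, discard the pair $(B_i,X_i)$. This preserves (P1) and (P2). It also preserves (P3), since trapped vertices remain trapped and, by \eqref{eq:haven}, the component can only grow. This contradicts the minimality of $k$.

\medskip
For each $i$, let $Z_i$ be the set obtained by applying Lemma~\ref{lem:cut} to $(U-x_i,\,B_i+x_i)$. By Fact~\ref{fact:small}(a) and (b), the set
\[
Y=\bigcup_{i=1}^k\bigl(X_i\cup Z_i\cup\hit(x_i)\bigr)
\]
is a union of at most $3h$ small sets. Fix a vertex $v\in C(Y)$. It lies in $C(X)$, so it is trapped.

\medskip\noindent
\textbf{Step 2: For each $i$, there is a short $(U-x_i,\,B_i+x_i)$-route $Q_i$ from $v$.}
If this fails for some $i$, then $Z_i$ meets every $(U-x_i,\,B_i+x_i)$-route from $v$. Replace
\[
U,\quad B_i,\quad X_i\qquad\text{by}\qquad U-x_i,\quad B_i+x_i,\quad Z_i\,.
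\]
Properties (P1) and (P2) still hold. The vertex $v$ is still trapped: we have $R_v\subseteq U-x_i$ because $v\notin\hit(x_i)$, the set $Z_i$ meets the routes to $B_i+x_i$, and for $j\neq i$ the set $X_j$ meets the routes to $B_j$ by \eqref{eq:shrink}. The new union $X'=Z_i\cup\bigcup_{j\neq i}X_j$ is contained in $Y$, so $v\in C(X')$, and (P3) holds. This contradicts the minimality of $|U|$.

\medskip\noindent
\textbf{Step 3: The routes $Q_i$ yield a new branch set.}
Fix $y\in R_v\subseteq U$. The regions of $Q_i$ other than the last have a connected union, which lies in $U$ and contains $y$. The last region joins this union to $B_i+x_i$ within $U\cup B_i$. Thus $R(Q_i)\cap(U\cup B_i)$ contains a path from $y$ to $B_i+x_i$. Whether this path ends in $B_i$ or at $x_i$, it has an initial segment $P_i\subseteq U$ that ends at a neighbor of $B_i$. Put
\[
T=\{y\}\cup P_1\cup\dots\cup P_k\,.
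\]
Then $T$ is a connected subset of $U$ with a neighbor in every $B_i$. The set $\hit(T)$ is small, by Fact~\ref{fact:small}(b) if $k=0$ and by Fact~\ref{fact:small}(c) otherwise.

Replace $U$ by $U\setminus T$, and add the pair $(B_{k+1},X_{k+1})=(T,\hit(T))$. Since $N_0(U\setminus T)\subseteq N_0(U)\cup T$, properties (P1) and (P2) hold. To verify (P3), take any $w\in C(X\cup\hit(T))$. It lies in $C(X)$, so it was trapped before the change. We have $R_w\subseteq U\setminus T$ because $w\notin\hit(T)$. For $i\leq k$, the set $X_i$ meets every $(U\setminus T,B_i)$-route from $w$, by \eqref{eq:shrink}. Finally, every $(U\setminus T,T)$-route ends in $\hit(T)$. So $w$ is still trapped, and we have a position in which $|U|$ is smaller. This contradiction proves the theorem.
\end{proof}

\section{Applications and discussion}\label{sec:applications}

\subsection{Star-based separators}

The preceding proof shows that some union of at most $3h$ small sets is a $\frac12$-balanced separator. In reaching this conclusion, it uses the choice of $\omega$ and $\ell$, and the meaning of ``small,'' only through Fact~\ref{fact:small}.

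\begin{proof}[Proof of Theorem~\ref{thm:stars}]
We may assume $n\geq1$. Take $\omega\equiv1$, $\ell=\sqrt{n/h}$, and $r=\sqrt{hn}$, so that again $r=h\ell=\omega(V)/\ell$. This time, call $X$ small if $X\subseteq N_G[W]$ for some $W\subseteq V$ with $|W|\leq r$.

Fact~\ref{fact:small} remains true. For (a), take $W=X$. For (b), a non-empty clique lies in the closed neighborhood of any one of its vertices. For (c), take $W=Q_1\cup\dots\cup Q_k$, which has at most $h\ell$ vertices. Hence some $\frac12$-balanced separator is contained in a set $N_G[W]$ with $|W|\leq3hr=3h^{3/2}\sqrt n$. Any superset of a $\frac12$-balanced separator is again one.
\end{proof}

\subsection{Weighted separators and treewidth}

About $C(Y)$, we used only that it is a component of $G-Y$ and that \eqref{eq:haven} holds. In the language of \cite{AST90}, the map $C$ is a \emph{haven}. Given a probability measure $\mu$ on $V$, we may therefore let $C(Y)$ be the component of measure greater than $\frac12$. So Theorems \ref{thm:main} and \ref{thm:stars} hold, with the same bounds, when balance is measured by $\mu$.

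Seymour and Thomas \cite{ST93} proved that in a graph of treewidth at least $t$, one can choose a component $C(Y)$ of $G-Y$ for every set $Y$ of at most $t$ vertices so that \eqref{eq:haven} holds. Hence the graphs in Theorem~\ref{thm:main} have treewidth less than $3\sqrt2\,h^{3/2}\sqrt m$.

\subsection{Algorithms and open problems}

The proof can be run as an algorithm. Start from $U=V_0$ and $k=0$, and make the replacements of Steps 1--3 until one of the sets at which $C$ is evaluated turns out to be a balanced separator. There are at most $2|V_0|$ replacements, and Lemma~\ref{lem:cut} needs only shortest paths and a minimum vertex cut. The running time is thus polynomial in $n+|V_0|$. Unlike the algorithm of \cite{DRSW26}, this one needs the regions as input, and for string graphs these may have size exponential in $n$ \cite{KM91}.

We close with two questions. For $K_h$-minor-free graphs themselves, the factor $h^{3/2}$ of \cite{AST90} was recently improved to the optimal $O(h)$ \cite{Lin26,CLS26}.

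\begin{question}
Does Theorem~\ref{thm:main} hold with the bound $O(h\sqrt m)$?
\end{question}

The graph $G_0$ is what allows us to speak of the branch set that a region reaches first. A graph that merely excludes an induced minor comes with no such information.

\begin{question}
Is there a substitute for routes that extends the proof in Section~\ref{sec:minors} to all graphs excluding a fixed induced minor?
\end{question}

\end{document}
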